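\documentclass[12pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[subsection]
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Rem}[Thm]{Remark}
\newtheorem{Not}[Thm]{Notation}
\newtheorem{Emp}[Thm]{}
\newtheorem{Conv}{}[section]
\numberwithin{equation}{section}

\newcommand{\La}{\Lambda}
\newcommand{\Dt}{\Delta}
\newcommand{\RG}{R\Gamma}
\newcommand{\uG}{\underline{\Gamma}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\fq}{\mathbb{F}_q}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\ov}{\overline}
\newcommand{\wt}{\widetilde}
\newcommand{\sm}{\smallsetminus}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Fr}{\operatorname{Fr}}
\newcommand{\Id}{\operatorname{Id}}
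\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Fix}{\operatorname{Fix}}
\newcommand{\ram}{\operatorname{ram}}

\begin{document}

\title[The Fujiwara--Varshavsky trace formula]
{The Fujiwara--Varshavsky trace formula without nearby cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Varshavsky's generalization of Fujiwara's theorem
(Deligne's conjecture), with the same coefficients and the same explicit bound on
the power of Frobenius. The proof does not use nearby cycles, deformation to the
normal cone, or the functoriality and additivity of trace maps. Their place is
taken by one vanishing theorem on the scheme of solutions of a linear equation
$tf(x)=g(y)$, which we deduce from homotopy invariance.
\end{abstract}
\maketitle

\tableofcontents

\section*{Introduction}

Let $c=(c_1,c_2):C\to X\times X$ be a correspondence over an algebraically closed
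field, $\cF$ a constructible complex on $X$, and $u:c_{2!}c_1^*\cF\to\cF$ a
morphism. For proper $X$ and $C$, the Lefschetz--Verdier formula \cite[III]{SGA5}
writes the trace of $u$ on cohomology as a sum of terms attached to the components
of the fixed locus. It does not say how to compute them.

Over a finite field, Deligne predicted that after composing $c_1$ with a large
power of Frobenius, the term at a fixed point becomes the trace of $u$ on the
stalk, and the boundary of a compactification contributes nothing. Pink \cite{Pi}
obtained this from resolution of singularities, and Fujiwara \cite{Fu} proved it
using rigid geometry. Varshavsky \cite[Thm.~2.3.2]{Va1} found an algebraic proof,
weakened the properness assumption on $c_1$, and made the power of Frobenius
explicit. His theorem, stated below as Theorem~\ref{T:main}, is the subject of
this paper.

The proof in \cite{Va1} has four cohomological ingredients. Trace maps are
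compatible with proper push-forward. They are additive, which is shown using
filtered derived categories. They are compatible with specialization, which rests
on Gabber's duality theorem for nearby cycles. Finally, a theorem of Verdier
\cite{Ve} computes the specialization to the normal cone along the zero section.
Lu and Zheng \cite{LZ} gave conceptual proofs of the first and third statements,
using traces in a $2$-category and the K\"unneth formula for nearby cycles. Later
work on local terms, such as \cite{Va3,GV,AY}, also proceeds by specialization to
the normal cone.

Our proof uses none of the four statements. We regard $u$ as a class $[u]$ on
$X\times X$, with coefficients in $\DD\cF\boxtimes\cF$ and support in $c(C)$. The
trace of $u$ is the integral of $\Dt^*[u]$. To find the contribution of a
subscheme $Z=\{f=0\}$, where $f=(f_1,\dots,f_r)$, we pull $[u]$ back to
\[
W=\{(x_1,x_2,t)\in X\times X\times\operatorname{Mat}_r \mid tf(x_1)=f(x_2)\}.
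\]
If $c$ is contracting near $Z$, then $f(x_1)$ vanishes on $C$ to a higher order
than $f(x_2)$, while on $W$ it divides $f(x_2)$. Hence the part of the support
lying in $E=\{f(x_1)=0\}$ splits off, and we get a class on $W$ supported in $E$.
At $t=1$ it restricts to the contribution of $Z$. Our vanishing theorem
(Theorem~\ref{T:van}) describes the group containing this class. If $\cF|_Z=0$,
the group is zero. If $Z$ is a point $x$, the group is $\End(\cF_x)$, and we
identify the class by putting $t=0$. The proof of the vanishing theorem is of the
same kind as that of Verdier's theorem, and no longer. All that remains of the
other three ingredients is the linear algebra of Lemma~\ref{L:class}.

Several ideas are borrowed. The contraction condition, its verification for
Frobenius twists and the choice of compactification are Varshavsky's
\cite[2.1.1, 2.2.3, 1.5.3--1.5.4]{Va1}; we include the short proofs. For a divisor
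on a smooth variety, $W$ is a chart of the blow-up of $X\times X$ along
$Z\times Z$. Blow-ups of this type were brought into the subject by Pink
\cite{Pi}, and are combined with classes with supports by Kato--Saito \cite{KS} and
Abbes--Saito \cite{AS}. Homotopies are used to compute local terms, after passing
to the normal cone, in \cite[\S9.6]{KSch} and \cite{Va3}. The d\'evissage proving
Theorem~\ref{T:van} follows Deligne \cite[Th.~finitude]{SGA4.5} and Verdier
\cite{Ve}. Starting such a d\'evissage from a contraction is an idea credited to
Kazhdan in \cite[3.1]{Va1}. To our knowledge, Theorem~\ref{T:van} and its use in
Subsection~\ref{SS:contr} are new.

One point in the statement needs care. The neighborhoods in the definition of a
locally invariant subset must be defined over $\fq$, as is made explicit in
\cite[\S1]{Va2}. Otherwise the formula can fail (Remark~\ref{R:rational}). We also
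note that the local identity of trace maps \cite[Thm.~2.1.3(b)]{Va1}, through
which the original proof passes, is neither used nor reproved here.

Section~1 introduces the class $[u]$ and states the vanishing theorem. Section~2
derives the trace formula from it. Section~3, which does not depend on Section~2,
proves the vanishing theorem.

\section*{Notation and conventions}

\begin{Conv}
Schemes are separated and of finite type over a field $k$, which is algebraically
closed except in Subsection~\ref{SS:W} and Section~\ref{S:van}. Closed subsets
carry the reduced structure. We write $p_1,p_2$ for the projections of a product
and $\Dt$ for the diagonal.
\end{Conv}

\begin{Conv}
Let $\ell$ be a prime invertible in $k$, and $\La$ a finite commutative ring
killed by a power of $\ell$. In Subsection~\ref{SS:main} we also allow finite
extensions of $\mathbb{Z}_\ell$ and $\mathbb{Q}_\ell$. We write $D^b_c(X)$ for the
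bounded constructible derived category of $\La$-modules, and $D^b_{ctf}(X)$ for
its subcategory of objects of finite tor-dimension. All functors are derived, and
$\DD=R\mathcal{H}om(\cdot,K_X)$ is Verdier duality. For a closed embedding
$i:S\hookrightarrow X$ we put $\La_S=i_*\La$ and $\uG_S=i_*i^!$. For proper $X$,
evaluation and adjunction give a morphism
\[
\textstyle\int:\RG(X,\DD\cF\otimes\cF)\to\RG(X,K_X)\to\La.
\]
\end{Conv}

\begin{Conv}\label{E:facts}
We use the following standard results.

(a) The six operations preserve $D^b_{ctf}$, and direct images and $\uG_S$
preserve $D^b_c$ \cite[Th.~finitude]{SGA4.5}. Direct images and $\uG_S$ have
finite cohomological dimension, and commute with \'etale base change, with passage
to a generic fiber, and with extension of the ground field. Proper direct images
commute with every base change and satisfy the projection formula \cite{SGA4}.

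(b) \emph{Duality} \cite[XVIII]{SGA4}. For $X$ proper, $S\subset X$ closed and
$\cF\in D^b_{ctf}(X)$,
\[
\RG_S(X,\DD\cF)\otimes\RG(S,\cF)\to\RG(X,(\uG_S\DD\cF)\otimes\cF)
\to\RG(X,\DD\cF\otimes\cF)\xrightarrow{\int}\La
\]
is a perfect pairing of perfect complexes.

(c) \emph{K\"unneth formulas} (\cite[III, 1.7.4 and 3.1.1]{SGA5}; see also
\cite[\S2.1]{LZ}). For $\cF\in D^b_{ctf}(X)$, $\cG\in D^b_{ctf}(Y)$ and a closed
subset $Z\subset X$, the natural maps
\[
(\uG_Z\cF)\boxtimes\cG\to\uG_{Z\times Y}(\cF\boxtimes\cG),\qquad
\DD\cF\boxtimes\cG\to R\mathcal{H}om(p_1^*\cF,p_2^!\cG)
\]
are isomorphisms. The first is then an isomorphism for all $\cG\in D^b_c(Y)$:
truncate a flat constructible resolution of $\cG$ far to the left, and use finite
cohomological dimension.

(d) \emph{Homotopy invariance.} Let $p:W\to X$ have a section $s$, and let
$H:\Aff^1\times W\to W$ be an $X$-morphism with $H_1=\Id$ and $H_0=s\circ p$. Then
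$\cK\to p_*p^*\cK$ is an isomorphism for all $\cK\in D^b_c(X)$. Indeed, $H_0$ and
$H_1$ induce the same endomorphism of $p_*p^*\cK$, because $\Aff^1\times W\to W$
is acyclic \cite[XV, 2.2]{SGA4}.
\end{Conv}

\section{Basic constructions}

\subsection{Classes with supports}

\begin{Emp}\label{E:part}
{\bf The part of a class along a closed subset.}
Let $S,Z\subset X$ be closed subsets such that $S\cap Z$ is open in $S$. Then
$\La_{S\cap Z}$ is a direct summand of $\La_S$. For a class
$\alpha\in H^0_S(X,\cK)=\Hom(\La_S,\cK)$, we define its \emph{part along $Z$},
written $\alpha_Z\in H^0_Z(X,\cK)$, to be the composition
\[
\La_Z\to\La_{S\cap Z}\hookrightarrow\La_S\xrightarrow{\alpha}\cK.
\]
It is clear that this construction commutes with morphisms $\cK\to\cK'$ and with
pullback along any morphism $X'\to X$.
\end{Emp}

\begin{Emp}\label{E:kernel}
{\bf Classes as operators.}
Let $X$ be proper, $S\subset X\times Y$ closed, $\cF\in D^b_{ctf}(X)$ and
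$\cG\in D^b_{ctf}(Y)$. By adjunction, the second isomorphism of \ref{E:facts}(c)
gives a bijection
\begin{equation}\label{Eq:kernel}
H^0_S(X\times Y,\DD\cF\boxtimes\cG)\cong\Hom(p_{2*}(\La_S\otimes p_1^*\cF),\cG).
\end{equation}
By the definition of that isomorphism, a class $\alpha$ goes to the composition
\begin{equation}\label{Eq:operator}
p_{2*}(\La_S\otimes p_1^*\cF)\xrightarrow{\alpha}
p_{2*}((\DD\cF\otimes\cF)\boxtimes\cG)=\RG(X,\DD\cF\otimes\cF)\otimes\cG
\xrightarrow{\int}\cG.
\end{equation}
In particular, \eqref{Eq:kernel} commutes with restriction to a closed point of
$Y$. When $Y$ is a point, it is the identification
$H^0(\RG_S(X,\DD\cF)\otimes\cG)=\Hom(\RG(S,\cF),\cG)$ given by \ref{E:facts}(b).
\end{Emp}

\subsection{Correspondences}

\begin{Def}
(a) A \emph{correspondence} is a morphism $c=(c_1,c_2):C\to X\times X$. We put
$\Fix(c)=c^{-1}(\Dt(X))$, and call the closed points of this scheme \emph{fixed
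points}. A \emph{$c$-morphism} is a morphism $u:c_{2!}c_1^*\cF\to\cF$ with
$\cF\in D^b_{ctf}(X)$.

(b) Let $y$ be a fixed point lying over $x\in X$ and isolated in $c_2^{-1}(x)$.
Then $\cF_x=(c_1^*\cF)_y$ is a direct summand of
$(c_{2!}c_1^*\cF)_x=\RG_c(c_2^{-1}(x),c_1^*\cF)$. We write $u_y\in\End(\cF_x)$ for
the restriction of the stalk of $u$ to this summand.
\end{Def}

\begin{Emp}\label{E:class}
{\bf The class of a $c$-morphism.}
Let $X$ and $C$ be proper, and put $S=c(C)$. A $c$-morphism $u$ induces an
endomorphism
\[
\RG(u):\RG(X,\cF)\xrightarrow{c_1^*}\RG(C,c_1^*\cF)\xrightarrow{u}\RG(X,\cF).
\]
Let $[u]\in H^0_S(X\times X,\DD\cF\boxtimes\cF)$ be the class which corresponds
under \eqref{Eq:kernel} to
\begin{equation}\label{Eq:class}
p_{2*}(\La_S\otimes p_1^*\cF)\xrightarrow{c^*}c_{2*}c_1^*\cF\xrightarrow{u}\cF.
\end{equation}
For a closed point $x\in X$, define $\iota_x:X\to X\times X$ by
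$\iota_x(x')=(x',x)$.
\end{Emp}

Part (a) of the next lemma is the Lefschetz--Verdier formula in its most basic
form.

\begin{Lem}\label{L:class}
In the situation of \ref{E:class}:

(a) We have $\Tr(\RG(u))=\int\Dt^*[u]$.

(b) Let $x$ be the image of a fixed point, and assume that every point of
$c^{-1}(x,x)$ is isolated in $c_2^{-1}(x)$. Then the part
\[
(\iota_x^*[u])_x\in H^0_x(X,\DD\cF\otimes\cF_x)=H^0(\cF_x^\vee\otimes\cF_x)
=\End(\cF_x)
\]
is defined, and equals $\sum_{y\in c^{-1}(x,x)}u_y$.
\end{Lem}

\begin{proof}
(a) Put $P=\RG(X,\cF)$. Duality and the external cup product identify
$\RG(X\times X,\DD\cF\boxtimes\cF)$ with $P^\vee\otimes P$, so $[u]$ gives an
element $a\in H^0(P^\vee\otimes P)$. By \eqref{Eq:operator} and \eqref{Eq:class},
$\RG(u)$ is obtained by pulling back along $p_1$, multiplying by $[u]$ and
integrating over the first factor. In other words, it is
$P\xrightarrow{\Id\otimes a}P\otimes P^\vee\otimes P\to P$, where the last map
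pairs the first two factors. Thus $a$ is the tensor representing $\RG(u)$, and the
trace is its image under the pairing $P^\vee\otimes P\to\La$. This pairing is
$\int\circ\,\Dt^*$.

(b) Put $S_x=\iota_x^{-1}(S)=c_1(c_2^{-1}(x))$. The set $S_x\sm\{x\}$ is closed,
being the image of the closed set $c_2^{-1}(x)\sm c^{-1}(x,x)$. So the part along
$x$ is defined. By \ref{E:kernel}, the class $\iota_x^*[u]$ corresponds to the
stalk of \eqref{Eq:class} at $x$, which is
\[
\RG(S_x,\cF)\xrightarrow{c_1^*}\RG(c_2^{-1}(x),c_1^*\cF)\xrightarrow{u}\cF_x.
\]
Its part along $x$ corresponds to the restriction of this map to the summand
$\cF_x$ of $\RG(S_x,\cF)$. Finally, $c_1^*$ maps this summand diagonally to
$\bigoplus_{y\in c^{-1}(x,x)}\cF_x$.
\end{proof}

\subsection{A vanishing theorem}\label{SS:W}

\begin{Not}\label{N:W}
Let $f$ be a section of a vector bundle $V$ on $X$, and $g$ a section of a vector
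bundle $V'$ on $Y$. Consider the closed subscheme
\[
W=\{(x,y,t)\mid t\in\Hom(V_x,V'_y),\ tf(x)=g(y)\}
\]
of the total space of $\mathcal{H}om(p_1^*V,p_2^*V')$, with its projection
$\pi:W\to X\times Y$. Let $Z\subset X$ be the zero scheme of $f$, and put
$E=\pi^{-1}(Z\times Y)$. For an open subset $\Omega\subset X\times Y$, put
$W_\Omega=\pi^{-1}(\Omega)$ and $E_\Omega=E\cap W_\Omega$.
\end{Not}

The following result is proved in Section~\ref{S:van}.

\begin{Thm}\label{T:van}
Let $\cA\in D^b_{ctf}(X)$ satisfy $\uG_Z\cA=0$. Then for every $\cB\in D^b_c(Y)$,
\[
\uG_{Z\times Y}\,\pi_*\pi^*(\cA\boxtimes\cB)=0.
\]
Consequently $\RG_{E_\Omega}(W_\Omega,\pi^*(\cA\boxtimes\cB))=0$ for every open
$\Omega\subset X\times Y$.
\end{Thm}

\section{Main results}

\subsection{Contracting correspondences}\label{SS:contr}

\begin{Def}\label{D:contr}
Let $c:C\to X\times X$ be a correspondence.

(a) Let $Z\subset X$ be a closed subscheme, and $I_1,I_2\subset\cO_C$ the ideals
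of $c_1^{-1}(Z)$ and $c_2^{-1}(Z)$. We call $c$ \emph{contracting near $Z$ at
$y\in C$} if $I_1^N\subset I_2^{N+1}$ in $\cO_{C,y}$ for some $N\ge1$. This
condition is open in $y$, and holds trivially if $c_2(y)\notin Z$.

(b) A fixed point $y$ lying over $x\in X$ is \emph{attracting} if it is isolated
in $c_2^{-1}(x)$ and $c$ is contracting near $\{x\}$ at $y$.
\end{Def}

\begin{Lem}\label{L:open}
(a) Let $h:T\to C$ be a morphism with $I_2\cO_T\subset I_1\cO_T$. Let $w\in T$ be
a point such that $c_1h(w)\in Z$ and $c$ is contracting near $Z$ at $h(w)$. Then
the set $(c_1h)^{-1}(Z)$ contains a neighborhood of $w$.

(b) An attracting fixed point is isolated in $\Fix(c)$.
\end{Lem}

\begin{proof}
The proper ideal $I=I_1\cO_{T,w}$ satisfies $I^N\subset I^{N+1}$, so $I^N=0$ by
Nakayama's lemma. This proves (a). For (b), take $T=\Fix(c)$ and $Z=\{x\}$.
\end{proof}

\begin{Emp}\label{E:lift}
{\bf Lifting a class to $W$.}
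Let $c:C\to X\times X$ be a proper morphism with image $S$, and let $Z$ be the
zero scheme of a section $f$ of a vector bundle on $X$. Assume that $c$ is
contracting near $Z$ at every fixed point. We use Notation~\ref{N:W} with $Y=X$
and $g=f$. Let $\Omega\subset X\times X$ be the complement of the image of the
closed set where $c$ is not contracting near $Z$. It is open and contains
$\Dt(X)$.

On $T=W_\Omega\times_{X\times X}C$, the equation of $W$ gives
$I_2\cO_T\subset I_1\cO_T$. So the preimage of $E_\Omega$ in $T$ is open, by
Lemma~\ref{L:open}(a). Since $T\to W_\Omega\cap\pi^{-1}(S)$ is closed and
surjective, $E_\Omega\cap\pi^{-1}(S)$ is open in $W_\Omega\cap\pi^{-1}(S)$. Hence
for every class $\alpha\in H^0_S(X\times X,\cA\boxtimes\cB)$ we can form the part
of $\pi^*\alpha|_{W_\Omega}$ along $E_\Omega$. We denote it by
\[
\wt\alpha\in H^0_{E_\Omega}(W_\Omega,\pi^*(\cA\boxtimes\cB)).
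\]
The map $\sigma_1:X\to W_\Omega$, $x\mapsto(x,x,\Id)$, lifts $\Dt$, and
$\sigma_1^{-1}(E_\Omega)=Z$. By \ref{E:part},
\begin{equation}\label{Eq:sigma}
\sigma_1^*\wt\alpha=(\Dt^*\alpha)_Z\quad\text{in }H^0_Z(X,\cA\otimes\cB).
\end{equation}
\end{Emp}

\begin{Thm}\label{T:contr}
Let $c:C\to X\times X$ be a correspondence with $X$ and $C$ proper, let
$Z\subset X$ be a closed subscheme, and put $U=X\sm Z$. Assume that $c$ is
contracting near $Z$ at every fixed point, and that every fixed point over $U$ is
attracting. Then for every $c$-morphism $u:c_{2!}c_1^*\cF\to\cF$ with $\cF|_Z=0$,
\[
\Tr(\RG(u))=\sum_{y\in\Fix(c)\cap c_2^{-1}(U)}\Tr(u_y).
\]
\end{Thm}

\begin{proof}
Put $S=c(C)$ and $\alpha=[u]$. By Lemma~\ref{L:open}(b), there are finitely many
fixed points over $U$. So $\Dt^{-1}(S)$ is the disjoint union of a closed subset
of $Z$ and finitely many closed points $x\in U$. Lemma~\ref{L:class}(a) gives
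\[
\Tr(\RG(u))=\int(\Dt^*\alpha)_Z+\sum_x\int(\Dt^*\alpha)_x.
\]

\emph{The part along $Z$ is zero.} Let $b:X'\to X$ be the blow-up of $Z$. Then
$Z'=b^{-1}(Z)$ is the zero scheme of a section of a line bundle. The base change
$c'$ of $c$ to $X'\times X'$ is contracting near $Z'$ at every fixed point,
because fixed points of $c'$ map to fixed points of $c$, and inclusions of ideals
are preserved by pullback. Let $j:U\hookrightarrow X'$ be the inclusion, and put
$\cA=j_*(\DD\cF|_U)$ and $\cB=b^*\cF$. Let $\alpha'$ be the image of
$(b\times b)^*\alpha$ under the natural map $b^*\DD\cF\to\cA$.

Since $\uG_{Z'}\cA=0$, Theorem~\ref{T:van} gives $\wt{\alpha'}=0$. Hence
$(\Dt^*\alpha')_{Z'}=0$ by \eqref{Eq:sigma}. This class is the image of
$(\Dt^*\alpha)_Z$ under
\[
H^0_Z(X,\DD\cF\otimes\cF)\xrightarrow{b^*}H^0_{Z'}(X',b^*\DD\cF\otimes\cB)
\to H^0_{Z'}(X',\cA\otimes\cB).
\]
The first map is bijective by proper base change, as $b$ is an isomorphism over
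$U$ and $\cF|_Z=0$. The second is bijective, as the two complexes agree on $U$ and
vanish on $Z'$. Thus $(\Dt^*\alpha)_Z=0$.

\emph{The part along a point $x$.} Let $i:\{x\}\hookrightarrow X$ be the
inclusion. We have $i^!\DD\cF=\cF_x^\vee$ by \ref{E:facts}(b). Let
$\epsilon:i_*\cF_x^\vee\to\DD\cF$ be the adjunction map; its cone is killed by
$\uG_x$. Choose an affine neighborhood $X^0$ of $x$ and generators
$f=(f_1,\dots,f_r)$ of the ideal of $x$ in $X^0$. Apply \ref{E:lift} to the
restrictions of $c$ and $\alpha$ over $X^0\times X^0$, with $\{x\}$ in place
of $Z$.

Here $E_\Omega=E=\{(x,x)\}\times\operatorname{Mat}_r$ is an affine space, and
$\pi^*(i_*\cF_x^\vee\boxtimes\cF)$ is the constant complex
$\cF_x^\vee\otimes\cF_x$ on $E$, extended by zero. Theorem~\ref{T:van}, applied to
the cone of $\epsilon$, shows that
\[
\End(\cF_x)=H^0(E,\cF_x^\vee\otimes\cF_x)\xrightarrow{\epsilon}
H^0_E(W_\Omega,\pi^*(\DD\cF\boxtimes\cF))
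\]
is bijective. Write $\wt\alpha=\epsilon(\tau)$ with $\tau\in\End(\cF_x)$.

Besides $\sigma_1$ we have the map $\sigma_0:x'\mapsto(x',x,0)$ from a
neighborhood of $x$ to $W_\Omega$. It lifts $\iota_x$, and
$\sigma_0^{-1}(E)=\{x\}$. Pull back the equality $\wt\alpha=\epsilon(\tau)$ along
$\sigma_1$ and $\sigma_0$. As cohomology with support in $x$ does not change when
$X$ is shrunk, we get
\begin{align*}
(\Dt^*\alpha)_x&=\epsilon(\tau)\quad\text{in }H^0_x(X,\DD\cF\otimes\cF),\\
(\iota_x^*\alpha)_x&=\epsilon(\tau)\quad\text{in }H^0_x(X,\DD\cF\otimes\cF_x).
\end{align*}
By the first equality, $\int(\Dt^*\alpha)_x$ is the image of $\tau$ under the
pairing \ref{E:facts}(b) for the closed subset $\{x\}$, that is, $\Tr(\tau)$. By
the second equality and Lemma~\ref{L:class}(b), we have
$\tau=\sum_{y\in c^{-1}(x,x)}u_y$. Summing over $x$ gives the theorem.
\end{proof}

\subsection{Correspondences over finite fields}

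For the rest of this section, $k$ is an algebraic closure of $\fq$, and
$c:C\to X\times X$ is defined over $\fq$.

\begin{Not}
(a) Let $\Fr$ be the geometric Frobenius over $\fq$. Put
$c_1^{(n)}=\Fr^n\circ c_1=c_1\circ\Fr^n$ and $c^{(n)}=(c_1^{(n)},c_2)$.

(b) For a morphism $h:Y\to X$ and a closed subset $Z\subset X$, let $I$ be the
ideal of the scheme $h^{-1}(Z)$. We write $\ram(h,Z)$ for the least $m\ge1$ with
$(\sqrt I)^m\subset I$. For quasi-finite $h$, we write $\ram(h)$ for the maximum
of $\ram(h,x)$ over closed points $x\in X$. It exists because the lengths of the
fibers of $h$ are bounded.
\end{Not}

\begin{Lem}\label{L:frob}
(a) Let $Z\subset X$ be a closed subset with $q^n>\ram(c_2,Z)$. Assume that
$c_2^{-1}(Z)\subset(c_1^{(n)})^{-1}(Z)$ as sets in a neighborhood of $y\in C$. Then
$c^{(n)}$ is contracting near $Z$ at $y$.

(b) If $c_2$ is quasi-finite and $q^n>\ram(c_2)$, then every fixed point of
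$c^{(n)}$ is attracting.
\end{Lem}

\begin{proof}
(a) Let $I_1,I_2\subset\cO_{C,y}$ be the ideals of Definition~\ref{D:contr} for
$c^{(n)}$. Put $J=\sqrt{I_2}$ and $m=\ram(c_2,Z)$. By assumption $I_1\subset J$.
Since $k$ is perfect, the pullback of any function by $\Fr^n$ is a $q^n$-th power.
So $I_1$ is generated by $q^n$-th powers, and since $J$ is radical,
$I_1\subset J^{q^n}\subset J^{m+1}$. Hence
$I_1^m\subset J^{m(m+1)}\subset I_2^{m+1}$.

(b) Let $y$ be a fixed point over $x$. Near $y$, the set $c_2^{-1}(x)$ consists of
$y$ alone, so (a) applies to $Z=\{x\}$.
\end{proof}

\begin{Def}
A closed subset $Z\subset X$ is \emph{locally $c$-invariant} if each point of $Z$
has an open neighborhood $V\subset X$ with
$c_2^{-1}(Z\cap V)\cap c_1^{-1}(V)\subset c_1^{-1}(Z)$ as sets. It is
\emph{locally $c$-invariant over $\fq$} if $Z$ is defined over $\fq$ and the sets
$V$ can be chosen defined over $\fq$. In that case the same sets $V$ show that $Z$
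is locally $c^{(n)}$-invariant for every $n$.
\end{Def}

\subsection{The theorem of Fujiwara and Varshavsky}\label{SS:main}

\begin{Emp}\label{E:rgc}
Let $U\subset X$ be an open subset such that $c_1^{-1}(U)\to U$ is proper, and
assume that $\cF$ vanishes outside $U$. A $c$-morphism $u$ then defines an
endomorphism $\RG_c(u)$ of $\RG_c(X,\cF)=\RG_c(U,\cF)$, namely
\[
\RG_c(U,\cF)\xrightarrow{c_1^*}\RG_c(c_1^{-1}(U),c_1^*\cF)=\RG_c(C,c_1^*\cF)
\xrightarrow{u}\RG_c(X,\cF).
\]
For proper $X$ and $C$ it equals $\RG(u)$. If $U$ is defined over $\fq$, the
construction also applies to every $c^{(n)}$.
\end{Emp}

\begin{Thm}\label{T:main}
Let $c:C\to X\times X$ be a correspondence defined over $\fq$.

(a) If $c_2$ is quasi-finite and $q^n>\ram(c_2)$, then $\Fix(c^{(n)})$ is finite.

(b) Let $U\subset X$ be an open subset defined over $\fq$, over which $c_1$ is
proper and $c_2$ is quasi-finite. Assume that $Z=X\sm U$ is locally $c$-invariant
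over $\fq$. Then there is an integer $d\ge\ram(c_2|_{c_2^{-1}(U)})$ such that
\begin{equation}\label{Eq:main}
\Tr(\RG_c(u))=\sum_{y\in\Fix(c^{(n)})\cap c_2^{-1}(U)}\Tr(u_y)
\end{equation}
whenever $q^n>d$, $\cF\in D^b_{ctf}(X)$ vanishes on $Z$, and
$u:c_{2!}(c_1^{(n)})^*\cF\to\cF$ is a $c^{(n)}$-morphism.

(c) If $X$ and $C$ are proper, then in (b) one can take
\[
d=\max\{\ram(c_2|_{c_2^{-1}(U)}),\ \ram(c_2,Z)\}.
\]

Moreover, without the invariance assumption, (b) and (c) still hold for those $n$
for which $Z$ is locally $c^{(n)}$-invariant.
\end{Thm}

\begin{proof}
Part (a) follows from Lemmas~\ref{L:frob}(b) and~\ref{L:open}(b). We prove (b) and
(c) together, in the stronger form given by the last sentence.

\emph{Coefficients.} Our $d$ will not depend on $\La$. If $\La$ is a finite
extension of $\mathbb{Q}_\ell$, choose an integral model of $\cF|_U$, extend it by
zero, and multiply $u$ by a power of $\ell$ to make it integral. If $\La$ is
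finite over $\mathbb{Z}_\ell$, both sides of \eqref{Eq:main} commute with
reduction modulo powers of $\ell$. So we may assume that $\La$ is finite.

\emph{Compactification.} Put $C^0=c_1^{-1}(U)$, and let $\mathcal{S}$ be the set
of irreducible components of $C^0\cap c_2^{-1}(Z)$. Frobenius permutes
$\mathcal{S}$. We claim that there are open embeddings $j:X\hookrightarrow\ov X$
and $C^0\hookrightarrow\ov C$ into proper schemes, and an extension
$\ov c:\ov C\to\ov X\times\ov X$ of $c|_{C^0}$, all defined over $\fq$, such that:
\begin{enumerate}
\item[(i)] $\ov c_1^{\,-1}(U)=C^0$;
\item[(ii)] for $\Sigma,\Sigma'\in\mathcal{S}$, if $c_1(\Sigma')$ and
$c_2(\Sigma)$ have disjoint closures in $X$, then they have disjoint closures in
$\ov X$.
\end{enumerate}
In case (c), take $\ov c=c$. In general, start with any compactification of $X$
over $\fq$ (Nagata). For each pair as in (ii), take the sum of the ideals of the
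two closures in this compactification, and blow up the product of these sums. The
center is defined over $\fq$ and disjoint from $X$. On the blow-up $\ov X$ each
sum is invertible, hence locally equal to one of its two summands. The zero set of
that summand then locally lies over the center, and so misses $X$. This gives
(ii). Next, let $\ov c$ be a compactification of the morphism
$C^0\to\ov X\times\ov X$ in which $C^0$ is dense. As $C^0$ is proper over $U$, it
is closed in $\ov c_1^{\,-1}(U)$, which gives (i).

Put $\ov Z=\ov X\sm U$ and
$d=\max\{\ram(c_2|_{c_2^{-1}(U)}),\ram(\ov c_2,\ov Z)\}$. Fix $n$ such that
$q^n>d$ and $Z$ is locally $c^{(n)}$-invariant. By (i), both
$(\ov c_1^{(n)})^*j_!\cF$ and $(c_1^{(n)})^*\cF$ are extensions by zero of the
same complex on $C^0$. Hence
\[
\ov c_{2!}(\ov c_1^{(n)})^*j_!\cF=j_!c_{2!}(c_1^{(n)})^*\cF,
\]
and $\ov u=j_!u$ is a $\ov c^{(n)}$-morphism. The definition in \ref{E:rgc} gives
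$\RG(\ov u)=\RG_c(u)$. The fixed points of $\ov c^{(n)}$ and of $c^{(n)}$ over $U$
lie in $C^0$, so they are the same, and $\ov u_y=u_y$ for each of them. It remains
to check the hypotheses of Theorem~\ref{T:contr} for $\ov c^{(n)}$ and $\ov Z$.

\emph{Contraction.} The fixed points over $U$ are attracting, by
Lemma~\ref{L:frob}(b) applied to $c^{-1}(U\times U)\to U\times U$. Next, (i) gives
\[
\ov c_2^{\,-1}(\ov Z)\sm(\ov c_1^{(n)})^{-1}(\ov Z)=C^0\cap c_2^{-1}(Z).
\]
By Lemma~\ref{L:frob}(a), it therefore suffices to show that no fixed point of
$\ov c^{(n)}$ lies in the closure of any $\Sigma\in\mathcal{S}$. Suppose that one
does. Then the closures of $c_1^{(n)}(\Sigma)=c_1(\Fr^n\Sigma)$ and $c_2(\Sigma)$
meet in $\ov X$. By (ii) they meet at a point $x\in X$, and $x\in Z$ because
$c_2(\Sigma)\subset Z$. For every open neighborhood $V$ of $x$, the sets
$\Sigma\cap(c_1^{(n)})^{-1}(V)$ and $\Sigma\cap c_2^{-1}(V)$ are nonempty and open
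in the irreducible set $\Sigma$, so they have a common point. This point is sent
into $Z\cap V$ by $c_2$ and into $V\sm Z$ by $c_1^{(n)}$, which contradicts the
local $c^{(n)}$-invariance of $Z$.
\end{proof}

\begin{Rem}\label{R:rational}
Local $c$-invariance with neighborhoods defined only over $k$ does not suffice in
(b). Regard $\mathbb{P}^1_{\mathbb{F}_{q^2}}$ as a scheme over $\fq$, and let
$X=P_+\sqcup P_-$ be its base change to $k$. Take $Z=\{\infty_+,\infty_-\}$,
$C=X$ and $c_1=\Id$, and let $c_2$ map $P_\pm$ to $\infty_\mp$. The neighborhoods
$P_\pm$ show that $Z$ is locally $c$-invariant, and $c_2^{-1}(U)$ is empty. Let
$\cF$ be the constant sheaf $\mathbb{Q}_\ell$ on $U$, extended by zero. For odd
$n$, a $c^{(n)}$-morphism $u$ amounts to a pair of maps
\[
\mathbb{Q}_\ell[-2]\cong\RG(P_\pm,\cF)\to\RG_{\infty_\pm}(P_\pm,\cF).
\]
Since $H^2_{\infty_\pm}(P_\pm,\cF)\to H^2(P_\pm,\cF)$ is onto, we can choose $u$
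with $\RG_c(u)=\Id$. The two sides of \eqref{Eq:main} are then $2$ and $0$.
\end{Rem}

\section{Proof of the vanishing theorem}\label{S:van}

In this section $k$ is any field in which $\ell$ is invertible. We keep $X$, $f$
and $\cA$ as in Theorem~\ref{T:van}, let $(Y,g)$ vary, and put
\[
T_Y(\cB)=\uG_{Z\times Y}\,\pi_*\pi^*(\cA\boxtimes\cB)
=\pi_*\uG_E\,\pi^*(\cA\boxtimes\cB)\in D^b_c(X\times Y).
\]
We have to show that the triangulated functor $T_Y$ is zero.

\subsection{Contractible cases}

\begin{Emp}\label{E:formal}
{\bf Formal properties.}
For a morphism $h:Y'\to Y$, we equip $Y'$ with the section $h^*g$ of $h^*V'$. The
corresponding scheme is $W\times_YY'$. The first two properties below follow from
\ref{E:facts}(a).

(a) If $h$ is proper, then $T_Y(h_*\cB')=(\Id\times h)_*T_{Y'}(\cB')$.

(b) If $h$ is \'etale, then $T_{Y'}(h^*\cB)=(\Id\times h)^*T_Y(\cB)$. Also, $T_Y$
and the hypothesis $\uG_Z\cA=0$ are compatible with extension of $k$.

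(c) The complex $T_Y(\cB)$ is supported on $X\times\{g=0\}$, because $g$ vanishes
on $E$.
\end{Emp}

\begin{Lem}\label{L:contractible}
We have $T_Y(\cB)=0$ in each of the following cases:

(a) $g=0$;

(b) $Y=\Aff^1$, the bundle $V'$ is trivial, $g(y)=(y^e,0,\dots,0)$ with $e\ge1$,
and $\cB$ is a constant sheaf $M$.
\end{Lem}

\begin{proof}
(a) The homotopy $(x,y,t)\mapsto(x,y,\lambda t)$ contracts $W$ over $X\times Y$ to
the section $t=0$. By \ref{E:facts}(d) and (c), we get
$T_Y(\cB)=\uG_{Z\times Y}(\cA\boxtimes\cB)=0$.

(b) Let $p=p_1\circ\pi:W\to X$. The homotopy
$(x,y,t)\mapsto(x,\lambda y,\lambda^et)$ contracts $W$ over $X$ to the section
$x\mapsto(x,0,0)$. By \ref{E:facts}(d) and (c) again,
\[
p_{1*}T_Y(M)=\uG_Z\,p_*p^*(\cA\otimes M)=\uG_Z(\cA\otimes M)=0.
\]
Since $T_Y(M)$ is supported on $X\times\{0\}$ by \ref{E:formal}(c), it is zero.
\end{proof}

\subsection{General case}

\begin{Lem}\label{L:curve}
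If $\dim Y\le1$, then $T_Y=0$.
\end{Lem}

\begin{proof}
By \ref{E:formal}(b), we may assume that $k$ is algebraically closed.

Suppose first that $Y$ is smooth and connected, and that $\cB$ is a constant
sheaf. By Lemma~\ref{L:contractible}(a) we may assume that $g\ne0$, and by
\ref{E:formal}(c) it is enough to work near a zero of $g$. There $g=y^ev$, where
$y$ is a uniformizer and $v$ is the first vector of a local basis of $V'$. Thus
$(Y,g)$ is locally an \'etale pullback of the pair in
Lemma~\ref{L:contractible}(b), and $T_Y(\cB)=0$ by \ref{E:formal}(b).

In general, every constructible sheaf $\cB$ on $Y$ embeds into a sheaf $h_*M$,
where $h:Y'\to Y$ is finite and $M$ is constructible and constant on each
connected component of $Y'$ \cite[IX, 2.14]{SGA4}. Replacing $Y'$ by the
normalization of $Y'_{red}$, we may assume that $Y'$ is smooth. Then $T_Y(h_*M)=0$
by \ref{E:formal}(a) and the case just treated. Therefore
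\[
T_Y(\cB)\cong T_Y(h_*M/\cB)[-1].
\]
Since $\cA$ has finite tor-dimension, there is an integer $a$ such that $T_Y$ sends
all constructible sheaves into $D^{\ge a}$. By the displayed isomorphism, if $a$
has this property then so does $a+1$. Hence $T_Y$ kills all constructible sheaves,
and so all of $D^b_c(Y)$.
\end{proof}

\begin{Emp}
{\bf Proof of Theorem~\ref{T:van}.}
We use induction on $\dim Y$, over all fields $k$ at once. By Lemma~\ref{L:curve}
we may assume that $\dim Y\ge2$.

First we reduce to the case where $V'$ is trivial and $g=(g_0,0,\dots,0)$ for a
proper morphism $g_0:Y\to\Aff^1$. Let $b:Y'\to Y$ be the blow-up of the zero
scheme of $g$. The cone of $\cB\to b_*b^*\cB$ is supported on $\{g=0\}$, so it is
killed by $T_Y$, by \ref{E:formal}(a) and Lemma~\ref{L:contractible}(a). Using
\ref{E:formal}(a) for $b$, we may replace $Y$ by $Y'$. Now $g$ is locally the
product of a function $g_0$ and a nowhere vanishing section. The assertion is
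local on $Y$, so we may assume that $Y$ is closed in $\Aff^N$ and that
$g=(g_0,0,\dots,0)$. Finally, replace $Y$ by the closure of the graph of $g_0$ in
$\mathbb{P}^N\times\Aff^1$, and $\cB$ by its extension by zero. None of these
steps increases $\dim Y$.

Next we show that $T_Y(\cB)$ vanishes over every non-closed point $y\in Y$. Choose
an affine neighborhood $Y^0$ of $y$ and a function $Y^0\to\Aff^1$ sending $y$ to
the generic point $\eta$. The generic fiber $Y^0_\eta$ is a scheme over the field
$k(\eta)$, of dimension less than $\dim Y$. By \ref{E:facts}(a), the restriction
of $T_Y(\cB)$ to
\[
X\times_kY^0_\eta=X_{k(\eta)}\times_{k(\eta)}Y^0_\eta
\]
is the complex $T_{Y^0_\eta}(\cB|_{Y^0_\eta})$ formed over $k(\eta)$. It is zero by
the induction hypothesis.

The set of points where $T_Y(\cB)$ has a nonzero stalk is constructible. Its image
in $Y$ is therefore constructible, and it consists of closed points, so it is
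finite. Thus $T_Y(\cB)$ is supported on a closed subscheme which is finite over
$X\times\Aff^1$. On the other hand, \ref{E:formal}(a) and Lemma~\ref{L:curve} give
\[
(\Id\times g_0)_*T_Y(\cB)=T_{\Aff^1}(g_{0*}\cB)=0.
\]
A nonzero complex has nonzero direct image under a finite morphism. Hence
$T_Y(\cB)=0$. \qed
\end{Emp}

\end{document}
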